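\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\title{Bogoliubov theory with exponentially small errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

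\begin{abstract}
We set up a calculus of analytic symbols in infinitely many variables, and we use it to describe the ground state of $N$ bosons in the mean-field regime up to $O(e^{-cN})$. Coulomb interactions are allowed.

We prove that the remainder of order $a$ in the $1/N$ expansion of the ground state energy is at most $CR^aa!N^{-a}$. A repulsive gas on two sites shows that the factorial is optimal, and that the energy need not be the Borel sum of its expansion. As an application, we prove that bounded one-body observables have an exact, real-analytic large deviation rate function near their mean.
\end{abstract}

\section{Introduction}

Bogoliubov theory describes the ground state of $N$ weakly interacting bosons as a condensate with Gaussian fluctuations. It gives the first two terms of an expansion of the ground state energy,
\[
E(N)\sim Ne_H+E_0+E_1h+E_2h^2+\cdots,\qquad\qquad h=\frac1{N-1}.
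\]
For bounded interactions of positive type, this expansion was established to all orders by Bo{\ss}mann, Petrat and Seiringer \cite{BPS}. The constants in their remainder estimates grow much faster than a factorial of the order. They are not expected to be optimal, since a related expansion of the dynamics is Borel summable \cite{GV}. Hence the problem studied in this article: to find the true size of the remainders, and to decide whether the energy can be recovered by Borel summation.

We show (Theorem \ref{thr:main}) that the remainders grow at most like a factorial, so that the optimally truncated series gives the energy up to $O(e^{-cN})$. The ground state is obtained with the same precision, as the exponential of an \emph{analytic symbol}. Nothing better holds in general (Theorem \ref{thr:sharp}): the factorial cannot be improved, and Borel summation may fail to give the energy.

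An exponentially accurate ground state gives access to exponentially unlikely events. In this way we obtain the exact large deviation rate of one-body observables near their mean (Theorem \ref{thr:LDP}), for which only upper and lower bounds were known.

\subsection{Mean-field bosons}

Let $\hh$ be a separable Hilbert space; scalar products are linear in the second argument. Let $T$ be a self-adjoint operator on $\hh$, bounded from below, and let $W$ be a self-adjoint operator on $\hh\otimes\hh$ which commutes with the exchange of the factors. We study
\[
H_N=\sum_{j=1}^NT_j+h\sum_{1\leq i<j\leq N}W_{ij}
\]
on the space $\Sym^N\hh$ of symmetric tensors. The bottom of its spectrum is $E(N)$.

\begin{defn}\label{def:Bog}
A unit vector $u_0\in\Dom T$ is a \emph{Hartree state} if, for some $\mu\in\R$,
\[
\langle v,Tu_0\rangle+\langle v\otimes u_0,W(u_0\otimes u_0)\rangle=\mu\langle v,u_0\rangle\qquad\text{for all }v\in\hh.
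\]
We attach the following objects to $u_0$.
\begin{itemize}
\item The energy $e_H=\langle u_0,Tu_0\rangle+\frac12\langle u_0\otimes u_0,W(u_0\otimes u_0)\rangle$.
\item The space $\hh_+=u_0^\perp$, which we identify with $\ell^2$ by an orthonormal basis $(u_i)_{i\geq1}$ contained in $\Dom T$. A bar denotes complex conjugation in this basis, and elements of $\hh_+\otimes\hh_+$ are seen as Hilbert-Schmidt matrices.
\item The projection $K$ of $W(u_0\otimes u_0)$ on $\hh_+\otimes\hh_+$, and the operator $D$ on $\hh_+$ given by
\[
\langle v,Dv'\rangle=\langle v,(T-\mu)v'\rangle+\langle v\otimes u_0,W(v'\otimes u_0+u_0\otimes v')\rangle.
\]
\item The \emph{Bogoliubov Hamiltonian} on the Fock space over $\hh_+$,
\[
\mathbb{H}=\sum_{i,j}D_{ij}a_i^*a_j+\frac12\sum_{i,j}\left(K_{ij}a_i^*a_j^*+\overline K_{ij}a_ia_j\right),
\]
and the bottom $E_0$ of its spectrum.
\end{itemize}
\end{defn}

Throughout the article we make three assumptions.
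\begin{itemize}
\item[(H1)] $W^2\leq C(T\otimes1+C)$ for some $C>0$.
\item[(H2)] There is a Hartree state $u_0$ such that $\begin{pmatrix}D&K\\ \overline K&\overline D\end{pmatrix}\geq\eta$ for some $\eta>0$.
\item[(H3)] The second min-max value of $H_N$ satisfies $\liminf_{N\to+\infty}(\lambda_2(H_N)-Ne_H)>E_0$.
\end{itemize}
By (H1), $H_N$ is self-adjoint on the domain of $\sum T_j$, the map $v\mapsto W(u_0\otimes v)$ is bounded, and $D$ is self-adjoint on $\hh_+\cap\Dom T$.

Assumption (H3) is the usual conclusion of Bogoliubov theory. Indeed, if the Hartree minimiser is unique and non-degenerate, and if there is complete condensation on it, then the min-max values of $H_N-Ne_H$ converge to those of $\mathbb H$, which has a spectral gap \cite{LNSS}. In particular, the three assumptions are known in the following cases.
\begin{itemize}
\item Bosons on a torus or in a trap, with a bounded interaction $v(x-y)$ of positive type \cite{Sei,GS,LNSS}. This includes the setting of \cite{BPS}.
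\item Bosonic atoms \cite{LNSS}, where $\hh=L^2(\R^3)$, $T=-\Delta-(t|x|)^{-1}$, $W=|x-y|^{-1}$, and $0<t<t_c\approx1.21$. Here (H1) follows from Hardy's inequality.
\end{itemize}

We will use the following classical fact. The diagonalisation of $\mathbb H$ by a Bogoliubov transformation is proved in \cite{LNSS,NNS}, and the image of the vacuum $\Omega$ by such a transformation is computed in \cite{Ber}.

\begin{prop}\label{prop:Bog}
There is a symmetric Hilbert-Schmidt matrix $s$, with operator norm $\|s\|_{\op}<1$, such that $\exp(\frac12\sum s_{ij}a_i^*a_j^*)\Omega$ is an eigenvector of $\mathbb H$ with eigenvalue $E_0$.
\end{prop}

\subsection{Statement of the main results}

Symmetric tensors are multiplied by symmetrising their tensor product. If $f$ is a series of symmetric tensors, $f_k$ denotes its component of order $k$.

\begin{theorem}\label{thr:main}
There exist positive constants $C,R,N_0$ and real numbers $(E_\ell)_{\ell\geq1}$ such that $|E_\ell|\leq CR^\ell\ell!$ and, for all $N\geq N_0$ and $a\geq0$,
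\begin{equation}\label{eq:main}
\left|E(N)-Ne_H-\sum_{\ell<a}E_\ell h^\ell\right|\leq CR^aa!\,h^a.
\end{equation}
Moreover, there exist $c_*,\epsilon_0>0$ and tensors $S_{k,\ell}\in\Sym^k\hh_+$, for $k\geq1$ and $\ell\geq0$, with $\|S_{k,\ell}\|\leq CR^{k+\ell}\ell!$, such that the following holds. Let
\[
S_N=\sum_{k+2\ell\leq c_*/h}h^\ell S_{k,\ell}.
\]
For $N\geq N_0$ there is a unique ground state $\Psi_N$ with $\langle u_0^N,\Psi_N\rangle=1$, and for every $\epsilon\in(0,\epsilon_0]$ there is $c>0$ such that, in norm,
\[
\Psi_N=\sum_{k\leq\epsilon/h}u_0^{N-k}\left(e^{S_N/h}\right)_k+O(e^{-cN}).
\]
\end{theorem}

With $a=\lfloor1/(Rh)\rfloor$, the right-hand side of \eqref{eq:main} is $O(e^{-cN})$. For bosonic atoms, even the existence of a complete expansion seems to be new.

Our second result concerns bosons on two sites with on-site repulsion:
\begin{equation}\label{eq:dimer}
\hh=\C^2,\qquad T=-\tau\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad W=\text{multiplication by }\delta_{xy}.
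\end{equation}
This interaction is bounded, translation invariant and of positive type.

\begin{theorem}\label{thr:sharp}
Let $0<\tau\leq10^{-5}$. The model \eqref{eq:dimer} satisfies (H1), (H2) and (H3), and has the following properties.
\begin{enumerate}
\item The estimate \eqref{eq:main} is false for $R=1$, whatever $C$ and $N_0$. In particular, $a!$ cannot be replaced by a sequence $m_a$ such that $(m_a/a!)^{1/a}\to0$.
\item No bounded holomorphic function $F$ on a right half-plane satisfies $F(N-1)=E(N)-Ne_H$ for all large $N$. In particular, $E(N)-Ne_H$ is not the Borel sum of $\sum E_\ell h^\ell$.
\end{enumerate}
\end{theorem}

As an application of Theorem \ref{thr:main}, let $O$ be a self-adjoint operator on $\hh$ with $\|O\|\leq1$. Let $X_N$ be the random variable whose law is the spectral measure of $\sum_jO_j$ in the state $\Psi_N/\|\Psi_N\|$.

\begin{theorem}\label{thr:LDP}
There exists $t_0>0$, independent of $O$, such that, for $N$ large, $\mathbb E[e^{tX_N}]$ does not vanish on the complex disk $|t|<t_0$. The functions $N^{-1}\log\mathbb E[e^{tX_N}]$ are uniformly bounded on this disk, and converge to a holomorphic function $\Lambda$.

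If $u_0$ is not an eigenvector of $O$, then $\Lambda''(0)>0$. The Legendre transform $I$ of $\Lambda$ is then real-analytic near $x_0=\langle u_0,Ou_0\rangle$ and, for all $x>x_0$ close to $x_0$,
\[
\lim_{N\to+\infty}\frac1N\log\mathbb P(X_N\geq Nx)=-I(x).
\]
\end{theorem}

The function $\Lambda$ is a critical value, see \eqref{eq:crit}. By the Cauchy inequalities, the $j$-th cumulant of $X_N$ is at most $CNj!t_0^{-j}$ for every $j$, as for a sum of bounded independent variables.

\subsection{Exponential estimates for Bose gases}

The term $E_0$ was derived in \cite{Sei,GS,LNSS}. Besides \cite{BPS}, higher orders were studied by Pizzo \cite{Piz} through a Feshbach flow, and an analogous series for the strongly coupled polaron was obtained in \cite{BM}. The number of excitations in the ground state is known to have exponential tails \cite{MP,NR}. This controls the size of the components of $\Psi_N$, but does not compute them.

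On the scale $\sqrt N$, the variable $X_N$ has a weak Edgeworth expansion \cite{BP}. On the scale $N$, large deviation estimates were proved for the dynamics in \cite{KRS,RS}, and for the ground state on the torus by Rademacher \cite{Rad}. There, the upper and lower bounds on the rate agree to second order in $x-x_0$. Theorem \ref{thr:LDP} closes this gap for the ground state.

Our method comes from the work of Deleporte \cite{Del} on Bergman kernels and Toeplitz operators, which refines the analytic symbols of Sj\"ostrand \cite{Sj82}. Its idea is to measure derivatives and powers of $h$ with a single factorial weight. If, by a Wick rule, each new derivative comes with a power of $h$, then recursive equations can be solved in a fixed symbol class. One then sums $cN$ terms and concludes with a spectral gap.

When $\hh$ is finite-dimensional, $hH_N$ is a Toeplitz operator on a projective space, and expansions with exponentially small errors are known \cite{DelWKB}; see \cite{MS} for pseudodifferential operators. These constructions use Cauchy estimates and integrals over phase space, which do not survive in infinite dimension. We replace the former by Hilbert-Schmidt norms of Taylor coefficients, and the latter by a hierarchy in the spirit of the Kirkwood-Salsburg equations \cite{Rue}. Solving for the logarithm of a ground state is the principle of the coupled cluster method \cite{CK} and of Sj\"ostrand's work on potential wells in high dimension \cite{Sj93}.

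\begin{rem}[Scope of the results]
We do not treat excited states, nor deviations far from the mean. Theorem \ref{thr:sharp} rules out a general Borel summability theorem, but it does not decide the question for a given interaction in the continuum.
\end{rem}

\subsection{Outline}

In Section \ref{sec:hol} we write $H_N$ as a differential operator on power series. In Section \ref{sec:symb} we introduce analytic symbols and we solve the eigenvalue equation in this class. Section \ref{sec:gs} contains the proofs of Theorems \ref{thr:main} and \ref{thr:LDP}, and Section \ref{sec:dimer} that of Theorem \ref{thr:sharp}. The letters $C,c$ denote positive constants independent of $N$, and $N$ is always large.

\section{Holomorphic representation}\label{sec:hol}

In this section we remove the condensate from $H_N$. Following Dyson \cite{Dys}, we give up unitarity in exchange for an operator which is polynomial in $h$.

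\subsection{Power series in infinitely many variables}

Let $\cP_k=\Sym^k\hh_+$, with the norm of $\hh_+^{\otimes k}$. Writing $z_i$ for $u_i$, we see $f\in\cP_k$ as the polynomial $\sum f_{i_1\ldots i_k}z_{i_1}\cdots z_{i_k}$. Since symmetrisation is an orthogonal projection, $\|fg\|\leq\|f\|\|g\|$. Hence the series $f=\sum f_k$ such that
\[
\|f\|_r=\sum_kr^k\|f_k\|<+\infty
\]
form a Banach algebra $\cA_r$. They can be evaluated on the closed ball of radius $r$ in $\ell^2$.

We also use polynomials with values in a Hilbert space $X$, that is, elements of $X\otimes\cP_k$. Their products take values in tensor products. If $f\in\cP_k$, then $\nabla f=(\partial_if)_i$ is the tensor $kf$, seen in $\hh_+\otimes\cP_{k-1}$. For an operator $A$ on $\hh_+$, we let $\dG(A)=\sum A_{ij}z_i\partial_j$; on $\cP_k$ this is $A_1+\cdots+A_k$, where $A_j$ acts on the $j$-th factor.

The Fock scalar product is
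\[
\langle f,g\rangle_\cF=\sum_kk!h^k\langle f_k,g_k\rangle.
\]
For this product $h\partial_i$ is the adjoint of $z_i$, and
\begin{equation}\label{eq:annih}
\|(h\nabla)^jf\|_\cF\leq(hk)^{j/2}\|f\|_\cF\qquad\text{for }f\in\cP_k.
\end{equation}

\begin{defn}
Let $B:\hh_+^{\otimes\beta}\to\hh_+^{\otimes\alpha}$ be independent of $h$, and let $\gamma\geq0$ be an integer. The \emph{Wick monomial} with kernel $B$ is
\[
h^\gamma\sum_{I,J}B_{I,J}z_I(h\partial)_J:\ f\mapsto h^\gamma\Sym\left((B\otimes1)(h\nabla)^\beta f\right),
\]
where $I$ and $J$ are lists of $\alpha$ and $\beta$ indices. Its \emph{degree} is $\alpha+\beta+2\gamma$. It is \emph{admissible} if $B$ is bounded, or if $\alpha=\beta=2$ and $B$ is a multiple of the compression of $W$ to $\hh_+\otimes\hh_+$.
\end{defn}

\subsection{The Hamiltonian as a differential operator}

Let $\omega_k=h^kN!/(N-k)!$. For a polynomial $f$ of order at most $N$, we let
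\[
U^+f=\sum_ku_0^{N-k}f_k,\qquad\qquad U^-f=\sum_k\omega_ku_0^{N-k}f_k.
\]
The terms are orthogonal and $\|u_0^{N-k}f_k\|^2=\binom Nk^{-1}\|f_k\|^2$, so that
\begin{equation}\label{eq:U}
\langle U^-f,U^+g\rangle=\langle f,g\rangle_\cF,\qquad\qquad\|U^\pm f\|^2=\sum_k\omega_k^{\mp1}\|f_k\|_\cF^2.
\end{equation}

\begin{prop}\label{prop:P}
On polynomials of order at most $N-2$ in the domain of $\dG(D)$, one has $h(H_N-Ne_H)U^\pm=U^\pm P^\pm$, where $P^\pm=P_2+P_3^\pm$,
\[
P_2=h\,\dG(D)+\frac12\sum K_{ij}z_iz_j+\frac{h^2}2\overline K(\partial),\qquad\overline K(\partial)=\sum\overline K_{ij}\partial_i\partial_j,
\]
and $P_3^\pm$ is a finite sum of admissible monomials of degrees between $3$ and $6$, with $\beta\leq4$ and $|\alpha-\beta|\leq2$.
\end{prop}

\begin{proof}
Write $z_0$ for $u_0$. On homogeneous polynomials in $(z_a)_{a\geq0}$,
\[
hH_N=\sum_bt_b(z)h\partial_b+\frac12\sum_{c,d}w_{cd}(z)h^2\partial_c\partial_d,\qquad t_b=\sum_aT_{ab}z_a,\qquad w_{cd}=\sum_{a,b}W_{ab,cd}z_az_b.
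\]
The inverse of $U^+$ sets $z_0=1$. Let $n=h\,\dG(1)$. Since $hN=1+h$, Euler's identity turns $hH_N$ into
\begin{multline*}
t_0(z)(1+h-n)+\sum_{j\geq1}t_j(z)h\partial_j+\frac12w_{00}(z)(1+h-n)(1-n)\\
+\sum_{j\geq1}w_{0j}(z)(1-n)h\partial_j+\frac12\sum_{i,j\geq1}w_{ij}(z)h^2\partial_i\partial_j.
\end{multline*}
As $n^2=\sum z_iz_jh^2\partial_i\partial_j+hn$, this is a sum of Wick monomials of degree at most $6$, with $\alpha\leq4$, $\beta\leq2$ and $|\alpha-\beta|\leq2$. The part of degree $0$ is $e_H$. The part of degree $1$ vanishes because $u_0$ is a Hartree state. Since $\mu=T_{00}+W_{00,00}$, the part of degree $2$ is $he_H+P_2$. The other monomials are admissible, because $Tu_0\in\hh$ and the blocks of $W$ with at least one index $0$ are bounded.

This proves the claim for $P^+$. By \eqref{eq:U} and the symmetry of $H_N$, it holds for the Fock adjoint $P^-$ of $P^+$.
\end{proof}

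\subsection{The quadratic part}

\begin{prop}\label{prop:A}
The tensor $s$ belongs to the domain of $\dG(D)$, and
\begin{equation}\label{eq:Ric}
Ds+s\overline D+K+s\overline Ks=0,\qquad\qquad E_0=\tfrac12\tr(\overline Ks).
\end{equation}
There is an equivalent Hilbert norm $\|\cdot\|_*\geq\|\cdot\|$ on $\hh_+$ for which $A=D+s\overline K$ is self-adjoint and $A\geq\eta$. Moreover, $W(A^{-1/2}\otimes1)$ is bounded on $\hh_+\otimes\hh_+$.
\end{prop}

\begin{proof}
For $h=1$, $P_2$ is the operator $\mathbb H$. We test the equation $P_2e^{s/2}=E_0e^{s/2}$ against polynomials of order $0$ and $2$ in the domain of $\dG(D)$. This gives \eqref{eq:Ric} in the weak sense. Since $K+s\overline Ks$ is Hilbert-Schmidt, $s\in\Dom\dG(D)$. Since $D\geq0$, it follows that $Ds$ is Hilbert-Schmidt.

Let $Q=1-s\overline s$ and $\|w\|_*^2=\langle Q^{-1}w,w\rangle$. The operator $Q^{-1}=1+s\overline sQ^{-1}$ preserves $\Dom D$. By \eqref{eq:Ric}, $As=-K-s\overline D$, so that $AQ=D+s\overline K+K\overline s+s\overline D\overline s$. Thus, for $w\in\Dom D$ and $v=Q^{-1}w$,
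\[
\langle w,Aw\rangle_*=\left\langle\begin{pmatrix}v\\ \overline sv\end{pmatrix},\begin{pmatrix}D&K\\ \overline K&\overline D\end{pmatrix}\begin{pmatrix}v\\ \overline sv\end{pmatrix}\right\rangle\geq\eta\|v\|^2\geq\eta\|w\|_*^2.
\]
Hence $A$ is symmetric. It is self-adjoint because $A-D$ is bounded, so that $A+\lambda$ is onto for large $\lambda$. Finally, as $Ds$ is bounded, $\langle w,Aw\rangle_*=\langle w,Tw\rangle+O(\|w\|^2)$, and the last claim follows from (H1).
\end{proof}

\section{Analytic symbols in infinite dimension}\label{sec:symb}

In this section we solve the equation $P^\pm e^{S/h}=h\sE\,e^{S/h}$, first formally and then up to an exponentially small error. Here, all tensor norms are built from $\|\cdot\|_*$. The resulting bounds hold a fortiori for the original norms.

\subsection{Symbol classes}

\begin{defn}\label{def:symb}
A \emph{symbol} with values in $X$ is a formal series $f=\sum h^\ell f_{k,\ell}$ with $f_{k,\ell}\in X\otimes\cP_k$. The \emph{degree} of the term $h^\ell f_{k,\ell}$ is $k+2\ell$, and $f^{(d)}$ denotes the homogeneous part of degree $d$. Given $\theta\in(0,1]$, we let $|f^{(0)}|=\|f_{0,0}\|$ and, for $d\geq1$,
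\[
|f^{(d)}|=\sum_{k+2\ell=d}\left(\frac\theta d\right)^\ell\|f_{k,\ell}\|.
\]
We write $f\ll\sum c_d\rho^d$ if $|f^{(d)}|\leq c_d$ for all $d$. The symbol $f$ is \emph{analytic} if $|f^{(d)}|\leq CR^d$ for some $C,R$.
\end{defn}

Since $\ell!\leq d^\ell\leq e^d\ell!$, a symbol is analytic if and only if $\|f_{k,\ell}\|\leq CR^{k+\ell}\ell!$ for some $C,R$. The weight $d^\ell$ takes the place of the weight $(k+\ell)!/k!$ which the classes of \cite{Del} put on Taylor coefficients. It is adapted to the operator $h\overline K(\partial)$, which preserves $d$.

\begin{lem}\label{lem:calc}
Let $f$ and $g$ be homogeneous symbols. Then
\[
|fg|\leq|f||g|,\qquad\qquad|hf|\leq|f|,\qquad\qquad|h\nabla f|\leq\theta|f|.
\]
The operator $h\nabla$ raises the degree by one. If $f$ takes values in $\hh_+^{\otimes\alpha}$, then $|\Sym f|\leq|f|$, and $\Sym$ raises the degree by $\alpha$.
\end{lem}

\begin{proof}
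The weight $(\theta/d)^\ell$ is non-increasing in $d$. This gives the claims on $fg$, $hf$ and $\Sym f$. The contribution of $f_{k,\ell}$ to $|h\nabla f|$ is $k(\theta/(d+1))^{\ell+1}\|f_{k,\ell}\|$, and $k\leq d$.
\end{proof}

\subsection{The transport equation}

Let $\cL=\dG(A)+\frac h2\overline K(\partial)$. For a homogeneous scalar symbol $S$, we let
\[
[S]=|(A^{1/2}\otimes1)\nabla S|\geq\eta^{1/2}|\nabla S|.
\]

\begin{lem}\label{lem:transport}
There exist $\theta\in(0,1]$ and $C>0$ with the following property. For every scalar symbol $Y$, homogeneous of degree $d\geq3$, there exist a homogeneous symbol $S$ of degree $d$, with no term of order $k=0$, and a number $\lambda$, equal to zero if $d$ is odd, such that
\[
\cL S=Y+\lambda h^{d/2},\qquad\qquad[S]+|\lambda h^{d/2}|\leq C|Y|.
\]
The coefficients of $S$ belong to $\Dom\dG(A)=\Dom\dG(D)$.
\end{lem}

\begin{proof}
For $k\geq1$, $\dG(A)$ is invertible on $\cP_k$. The equations
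\[
\dG(A)S_{k,\ell}=Y_{k,\ell}-\tfrac12\overline K(\partial)S_{k+2,\ell-1}
\]
thus determine $S$ by induction on $\ell$, and the component $k=0$ determines $\lambda$.

For $f\in\cP_k$, by symmetry,
\[
k\|A_1^{1/2}f\|^2=\langle f,\dG(A)f\rangle\leq\eta^{-1/2}\|A_1^{1/2}f\|\,\|\dG(A)f\|,
\]
that is, $\|(A^{1/2}\otimes1)\nabla f\|\leq\eta^{-1/2}\|\dG(A)f\|$. The symbol $\nabla S$ has degree $d-1$, and $(d/(d-1))^\ell\leq2$ when $2\ell\leq d-1$. Hence
\[
[S]\leq2\eta^{-1/2}\left(|Y|+\tfrac12|h\overline K(\partial)S|\right).
\]
Since $K$ is Hilbert-Schmidt, Lemma \ref{lem:calc} gives $|h\overline K(\partial)S|\leq C|h\nabla\nabla S|\leq C\theta[S]$, with $C$ independent of $\theta$ and $d$. For small $\theta$ this term is absorbed by the left-hand side. The bound on $\lambda$ follows from the same inequality.
\end{proof}

From now on $\theta$ is fixed.

\begin{prop}\label{prop:phase}
Let $P$ be $P^+$ or $P^-$. There exist analytic symbols
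\[
S=\tfrac12s+\sum_{d\geq3}S^{(d)},\qquad\qquad h\sE=hE_0+\sum_{\ell\geq1}E_\ell h^{\ell+1},
\]
with $S_{0,\ell}=0$ for all $\ell$, such that $e^{-S/h}Pe^{S/h}=h\sE$.

If $S$ and $h\sE$ are truncated to degrees at most $M\geq2$, then the difference $\cE$ between the two sides contains only degrees $M<d\leq4M$, and $|\cE^{(d)}|\leq CR^d$ with $C,R$ independent of $M$.
\end{prop}

\begin{proof}
Write $S=\frac12s+S'$. By \eqref{eq:Ric},
\begin{equation}\label{eq:conj}
e^{-S/h}Pe^{S/h}=hE_0+\cL S'+\frac12\sum\overline K_{ij}\partial_iS'\partial_jS'+e^{-S/h}P_3e^{S/h}.
\end{equation}
We bound the last two terms by means of the series
\[
y(\rho)=\sum_{d\geq3}[S^{(d)}]\rho^{d-2}.
\]
One has $\nabla S'\ll C\rho y$, while $\nabla S$ and $(A^{1/2}\otimes1)\nabla S$ are $\ll C\rho(1+y)$. For $\beta\geq1$,
\[
e^{-S/h}(h\nabla)^\beta e^{S/h}=(\nabla S+h\nabla)^{\beta-1}\nabla S.
\]
This is our Wick rule: every derivative of $S$ after the first one carries a factor $h$. By Lemma \ref{lem:calc}, this symbol is $\ll C\rho^\beta(1+y)^\beta$. The same is true after applying $A^{1/2}$ to the index of the rightmost factor $\nabla S$, which takes care of the kernel $W$ by Proposition \ref{prop:A}. An admissible monomial therefore contributes $\ll C\rho^{\alpha+\beta+2\gamma}(1+y)^\beta$. The sum of the last two terms of \eqref{eq:conj} is then
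\begin{equation}\label{eq:maj}
\ll C\rho^2\Phi(\rho,y),\qquad\text{where}\quad\Phi(\rho,y)=y^2+\rho(1+\rho)^3(1+y)^4.
\end{equation}

The part of degree $d$ of this sum involves only the $S^{(d')}$ with $d'<d$. Hence Lemma \ref{lem:transport} defines $S$ and $\sE$ by induction on $d$, and $y\leq C\Phi(\rho,y)$ coefficientwise. By the implicit function theorem, the equation $\widetilde y=C\Phi(\rho,\widetilde y)$ has a solution which is holomorphic near $\rho=0$ and vanishes there. By induction, its coefficients dominate those of $y$. Thus $S$ is analytic, and so is $h\sE$.

After truncation, \eqref{eq:conj} is unchanged in degrees at most $M$. In higher degrees only its last two terms remain. They still satisfy \eqref{eq:maj}, and their degree is at most $6+4(M-2)\leq4M$.
\end{proof}

\subsection{Summation}

Let $R\geq1$ be such that, for both signs, the parts of degree $d$ of $S$, $h\sE$ and $\cE$ are bounded by $CR^d$. Let $r_0=1/(2R)$. Let $R_1$ be such that $|E_\ell|\leq CR_1^\ell\ell!$, and let
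\[
c_*=\min\left(\theta r_0^2/4,\,1/R_1\right),\qquad\qquad M=\lfloor c_*/h\rfloor.
\]
We truncate at degree $M$ and give $h$ its numerical value. This produces polynomials $S_N^\pm$ and $\cE_N^\pm$, and numbers $\sE_N^\pm$. We also let $S_\infty^\pm=\sum_kS_{k,0}^\pm$.

\begin{prop}\label{prop:sum}
The series $\psi^\pm=e^{S_N^\pm/h}$ satisfy
\[
(P^\pm-h\sE_N^\pm)\psi^\pm=\cE_N^\pm\psi^\pm,\qquad\|\cE_N^\pm\|_{r_0}\leq Ce^{-cN},\qquad\sE_N^\pm=E_0+O(h).
\]
Moreover, for $r\leq r_0$,
\begin{equation}\label{eq:close}
\|S_N^\pm-S_\infty^\pm\|_r\leq Chr,\qquad\qquad\|S_\infty^\pm-\tfrac12s\|_r\leq Cr^3.
\end{equation}
\end{prop}

\begin{proof}
If $d\leq4M$ then $h\leq r_0^2\theta/d$, so that a homogeneous symbol $f$ of degree $d$ satisfies $\|f\|_{r_0}\leq r_0^d|f|$. Hence $\|\cE_N^\pm\|_{r_0}\leq C2^{-M}$.

For the terms with $\ell\geq1$, the same bound holds with an extra factor $hd/(\theta r_0^2)$. This gives $\|S_N^\pm-S_\infty^\pm\|_{r_0}\leq Ch\sum d2^{-d}+C2^{-M}\leq Ch$. The two series in \eqref{eq:close} begin at orders $1$ and $3$, hence the bounds for $r\leq r_0$.

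Finally, $\sE_N^\pm$ contains the terms with $2\ell+2\leq M$. In this range the numbers $R_1^\ell\ell!h^\ell$ decrease at least by a factor $2$ at each step.
\end{proof}

\section{Exponential estimates for the ground state}\label{sec:gs}

In this section we return to the original norm of $\hh_+$. We prove Theorem \ref{thr:main} in Subsection \ref{sec:quasi}. In Subsection \ref{sec:statphase} we study scalar products of two exponentials, from which Theorem \ref{thr:LDP} follows in Subsection \ref{sec:LDP}.

\subsection{Quasimodes}\label{sec:quasi}

\begin{lem}\label{lem:decay}
There exist $r_1\in(0,r_0/2]$, $\kappa<1$ and $c_0>0$ such that
\[
\|\psi^\pm\|_r\leq Ce^{\kappa r^2/(2h)}\qquad\text{for }r\leq r_1,
\]
and, for all $f\in\cA_{r_1}$ and $k\leq r_1^2/h$,
\[
\|(f\psi^\pm)_k\|_\cF\leq C\|f\|_{r_1}e^{-c_0k}.
\]
\end{lem}

\begin{proof}
Let $\|s\|_{\op}<\kappa'<\kappa<1$ and $g=e^{s/(2h)}$. A computation in an orthonormal basis where $s=\sum s_iz_i^2$ gives
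\[
\sum_k(\kappa')^{-k}\|g_k\|_\cF^2=\det\left(1-(\kappa')^{-2}s\overline s\right)^{-1/2}<+\infty.
\]
By the Cauchy-Schwarz inequality, $\|g\|_r\leq Ce^{\kappa'r^2/(2h)}$. By \eqref{eq:close}, $\|\psi^\pm\|_r\leq C\|g\|_re^{Cr^3/h}$, which proves the first claim for $r_1$ small.

For $k\geq1$ we choose $r=\sqrt{hk}$ and obtain
\[
\|(f\psi^\pm)_k\|_\cF\leq(k!h^k)^{1/2}r^{-k}\|f\|_r\|\psi^\pm\|_r\leq C\|f\|_{r_1}\left(k!k^{-k}e^{\kappa k}\right)^{1/2}.
\]
We conclude by Stirling's formula. The case $k=0$ is clear.
\end{proof}

Let $\Pi_\epsilon$ be the truncation to orders $k\leq\epsilon/h$, and let $\epsilon_0=\min(r_1^2/2,c_0/4)$.

\begin{prop}\label{prop:quasi}
For $N$ large, $E(N)$ is a simple eigenvalue, with an eigenvector $\Psi_N$ such that $\langle u_0^N,\Psi_N\rangle=1$. For every $\epsilon\in(0,\epsilon_0]$ there is $c>0$ such that, for both signs,
\[
E(N)=Ne_H+\sE_N^\pm+O(e^{-cN}),\qquad\qquad\Psi_N=U^\pm\Pi_\epsilon\psi^\pm+O(e^{-cN}).
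\]
\end{prop}

\begin{proof}
We omit the sign. Let $L=\lfloor\epsilon/h\rfloor$ and $\Psi=U\Pi_\epsilon\psi$. Then $\Psi\in\Dom H_N$, and $\langle u_0^N,\Psi\rangle=1$, so that $\|\Psi\|\geq1$. One has
\[
(P-h\sE_N)\Pi_\epsilon\psi=\Pi_\epsilon(\cE_N\psi)+[P,\Pi_\epsilon]\psi.
\]
The commutator involves only the components $\psi_k$ with $L-1\leq k\leq L+2$, and only monomials with $\alpha\neq\beta$. These have bounded kernels, so by \eqref{eq:annih} and Lemma \ref{lem:decay} the Fock norm of $[P,\Pi_\epsilon]\psi$ is $O(e^{-c_0L})$. The component of order $k$ of the other term is $O(e^{-cN-c_0k})$.

For $k\leq L+2$, $\omega_k$ is a product of $k$ factors in $[1-2\epsilon,1+2\epsilon]$. Hence $\omega_k^{\pm1/2}\leq e^{2\epsilon k}\leq e^{c_0k/2}$. By \eqref{eq:U} and Proposition \ref{prop:P},
\[
\|(H_N-Ne_H-\sE_N)\Psi\|\leq Ce^{-cN}.
\]

By (H3), for some fixed $\delta>0$, the spectrum of $H_N-Ne_H$ below $E_0+\delta$ consists of at most one simple eigenvalue. Since $\sE_N\to E_0$, the spectral theorem shows that this eigenvalue exists, that it is $\sE_N+O(e^{-cN})$, and that $\Psi$ lies within $O(e^{-cN})$ of its eigenspace. As $\|\Psi\|\leq C$ by Lemma \ref{lem:decay}, the claim follows.
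\end{proof}

Let us conclude the proof of Theorem \ref{thr:main}, with the symbols attached to $P^+$. Only \eqref{eq:main} remains to be shown. Let $M'=\lfloor M/2\rfloor$. We know that
\[
E(N)-Ne_H=\sum_{\ell<M'}E_\ell h^\ell+O(e^{-c/h}),
\]
and $e^{-c/h}\leq a!(h/c)^a$ for every $a$. If $a\leq M'$, the terms with $a\leq\ell<M'$ have a sum at most $2CR_1^aa!h^a$, as at the end of the proof of Proposition \ref{prop:sum}. If $M'\leq\ell<a$, then $\ell!h^\ell\leq a!h^a(hM')^{\ell-a}$, and $hM'$ is bounded from below. In both cases \eqref{eq:main} holds with a larger $R$. The numbers $E_\ell$ are real because $E(N)$ is.

\subsection{A stationary phase lemma in infinite dimension}\label{sec:statphase}

In finite dimension, $\langle e^{F/h},fe^{G/h}\rangle_\cF$ is an integral with a complex phase. The next statement replaces the study of this integral. Its point is that the bound is relative to the value at $f=1$, which may be exponentially small.

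\begin{prop}\label{prop:KS}
There exist $r\in(0,r_1/4]$, $\epsilon\in(0,\epsilon_0/16]$ and $\delta,c_1>0$ with the following property. Let $G_N\in\cA_{r_1}$ satisfy $\|G_N-S_N^+\|_{r_1}\leq\delta$, and let
\[
Y_N(f)=\langle\Pi_\epsilon\psi^-,fe^{G_N/h}\rangle_\cF.
\]
\begin{enumerate}
\item For $N$ large and all $f\in\cA_r$, one has $|Y_N(f)|\leq\|f\|_r\left(|Y_N(1)|+e^{-c_1N}\right)$.
\item If $G_N\to G_\infty$ in $\cA_{r_1}$ and $|Y_N(1)|\geq e^{-c_1N/2}$, then $Y_N(f)/Y_N(1)\to f(\overline y)$. Here $(x,y)$ is the only solution, with $\|x\|,\|y\|\leq r$, of
\begin{equation}\label{eq:saddle}
x=\nabla G_\infty(\overline y),\qquad\qquad y=\nabla S_\infty^-(\overline x).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\|s\|_{\op}<q<1$. Using \eqref{eq:close}, we choose $r$, then $\epsilon\leq r^2/2$, then $\delta\leq c_0\epsilon/2$, so small that for $N$ large
\begin{equation}\label{eq:q}
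\|s\|_{\op}+\epsilon r^{-2}\|s\|+r^{-2}\|G-\tfrac12s\|_{4r}\leq q\qquad\text{for }G=G_N\text{ and for }G=S_N^-.
\end{equation}
Here $\|s\|$ is the Hilbert-Schmidt norm. Let $\phi=\psi^-$, $\psi=e^{G_N/h}$ and $L=\lfloor\epsilon/h\rfloor$. We introduce the tensors
\[
m_{j,l}=r^{-j-l}\Big(\big\langle(h\partial)_I\Pi_\epsilon\phi,(h\partial)_J\Pi_\epsilon\psi\big\rangle_\cF\Big)_{I,J},
\]
where $I$ and $J$ are lists of $j$ and $l$ indices, and we measure them in $\ell^2$ norm. They vanish if $j>L$ or $l>L$. Let $m_{j,l}^+$ be the same tensor without the truncation of $\psi$, and $m_{j,l}^-$ the one without the truncation of $\phi$.

\medskip\noindent{\bf First step: removing a truncation.}
Let $l\leq L$. The difference $m_{j,l}^+-m_{j,l}$ pairs $\phi_{n+j}$ with $\psi_{n+l}$, for $n+j\leq L<n+l\leq2L$. Since $2hL\leq r^2$, by \eqref{eq:annih} each such pair contributes at most $\|\phi_{n+j}\|_\cF\|\psi_{n+l}\|_\cF$. We apply Lemma \ref{lem:decay}, with $f=e^{(G_N-S_N^+)/h}$ for the second factor, and find
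\[
\|m_{j,l}^+-m_{j,l}\|\leq\varrho:=Ce^{-c_0\epsilon/(2h)}.
\]
In the same way, $\|m_{j,l}^--m_{j,l}\|\leq\varrho$ if $j\leq L$.

\medskip\noindent{\bf Second step: the hierarchy.}
Let $1\leq l\leq L$ and $G=G_N=\sum G_p$. We expand $(h\nabla)^l\psi=(h\nabla)^{l-1}(\psi\nabla G)$ by the Leibniz formula, letting $i$ derivatives fall on $\nabla G$. Then we move the remaining variables of $G$ to the left of the scalar product, where they become derivatives. This gives the finite sum
\begin{equation}\label{eq:hier}
m_{j,l}^+=\sum_{p\geq1}\ \sum_{i<\min(p,l)}\binom{l-1}i\frac{p!}{(p-1-i)!}h^ir^{p-2-2i}\,G_p\bullet m^+_{j+p-1-i,\,l-1-i}.
\end{equation}
The operation $\bullet$ contracts $p-1-i$ indices of $G_p$ with indices of the first list, and symmetrises the other $i+1$ with those of the second list. In particular $\|G_p\bullet m\|\leq\|G_p\|\|m\|$.

Let us split $G=\frac12s+G'$. For $\frac12s$, the term $i=0$ applies the matrix $s$ to one index, and costs a factor $\|s\|_{\op}$. The term $i=1$ costs at most $\epsilon r^{-2}\|s\|$. For $G'$ we use
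\[
\binom{l-1}i\frac{p!}{(p-1-i)!}h^ir^{-2i}\leq p\binom{p-1}i\left(\frac{hl}{r^2}\right)^i.
\]
As $hl\leq r^2$, the total cost of $G'$ is at most $\sum_pp2^{p-1}r^{p-2}\|G_p'\|\leq r^{-2}\|G'\|_{4r}$.

Let $m_*=\max\|m_{j,l}\|$. From \eqref{eq:q} and the first step we obtain $\|m_{j,l}\|\leq qm_*+2\varrho$ for $l\geq1$. Exchanging the roles of $\phi$ and $\psi$, the same bound holds for $j\geq1$. Since $m_{0,0}=Y_N(1)$,
\[
m_*\leq|Y_N(1)|+\frac{2\varrho}{1-q}.
\]
Finally, $Y_N(f)$ is the sum over $p$ of the full contractions of $r^pf_p$ with $m_{p,0}$. This proves the first claim, with $c_1=c_0\epsilon/4$.

\medskip\noindent{\bf Third step: the limit.}
By \eqref{eq:q}, the right-hand side of \eqref{eq:saddle} is a $q$-contraction of the product of the two closed balls of radius $r$, so that it has a unique fixed point. The tensors
\[
\widehat m_{j,l}=r^{-j-l}\,\overline y^{\otimes j}\otimes x^{\otimes l}
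\]
have norm at most $1$. They satisfy \eqref{eq:hier} with $h=0$ and $G=G_\infty$, as well as its counterpart for $S_\infty^-$. Let
\[
d_{j,l}=\limsup_{N\to+\infty}\left\|m_{j,l}/Y_N(1)-\widehat m_{j,l}\right\|\leq2.
\]
We divide \eqref{eq:hier} by $Y_N(1)$. For fixed $(j,l)$, the terms with $i\geq1$ are $O(h)$, and $\varrho/Y_N(1)\to0$. By dominated convergence, $d_{j,l}\leq q\sup d$ for $l\geq1$, and similarly for $j\geq1$. Since $d_{0,0}=0$, all the $d_{j,l}$ vanish. The second claim follows by summing over $p$.
\end{proof}

\subsection{Large deviations}\label{sec:LDP}

In this subsection we prove Theorem \ref{thr:LDP}. Let
\[
Z_N(t)=\langle\Psi_N,(e^{tO})^{\otimes N}\Psi_N\rangle,\qquad\text{so that}\qquad\mathbb E[e^{tX_N}]=Z_N(t)/Z_N(0).
\]
The radius $t_0$ will be reduced finitely many times, independently of $N$ and $O$.

\medskip\noindent{\bf First step: the action of $e^{tO}$ on the phase.}
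Let $b_t$ be the vector $e^{tO}u_0$, seen as an affine function by setting $z_0=1$. For a series $f$, we let
\[
\Theta_tf=\sum_kb_t^{-k}\left((e^{tO})^{\otimes k}f_k\right)\Big|_{z_0=1}.
\]
If $f$ has order at most $N$, then $(e^{tO})^{\otimes N}U^+f=U^+(b_t^N\Theta_tf)$.

Let $\rho\leq1$. One has $\|b_t-1\|_\rho\leq C|t|$. On $\hh_+$, the component of $e^{tO}$ along $u_0$ has norm $O(|t|)$, and its component in $\hh_+$ has norm $1+O(|t|)$. Expanding the tensor power, we get
\[
\|\Theta_tf\|_\rho\leq\|f\|_{\rho+C|t|}.
\]
Moreover, $\Theta_t$ is multiplicative and depends holomorphically on $t$. Hence
\[
b_t^N\Theta_t\psi^+=e^{G_{N,t}/h},\qquad\text{where}\quad G_{N,t}=(1+h)\log b_t+\Theta_tS_N^+.
\]
The maps $t\mapsto G_{N,t}\in\cA_{r_1}$ are holomorphic and uniformly bounded near $0$. They converge uniformly to $G_{\infty,t}=\log b_t+\Theta_tS_\infty^+$. In particular, for $|t|\leq t_0$, one has $\|\partial_tG_{N,t}\|_{r_1}\leq C$ and $\|G_{N,t}-S_N^+\|_{r_1}\leq\delta$.

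Let $Y_{N,t}$ be the functional of Proposition \ref{prop:KS} attached to $G_{N,t}$. We use Proposition \ref{prop:quasi} with the sign $-$ on the left and the sign $+$ on the right. Since $\|(e^{tO})^{\otimes N}\|\leq e^{N|t|}$, by \eqref{eq:U},
\[
Z_N(t)=\langle\Pi_\epsilon\psi^-,b_t^N\Theta_t\Pi_{16\epsilon}\psi^+\rangle_\cF+O(e^{-cN}).
\]
By Lemma \ref{lem:decay}, $|\langle\Pi_\epsilon\psi^-,g\rangle_\cF|\leq C\|g\|_{\sqrt\epsilon}$ for every $g$, and
\[
\|(1-\Pi_{16\epsilon})\psi^+\|_{2\sqrt\epsilon}\leq2^{-16\epsilon/h}\|\psi^+\|_{4\sqrt\epsilon}\leq Ce^{-3\epsilon/h}.
\]
For $t_0$ small we may therefore remove $\Pi_{16\epsilon}$, so that
\begin{equation}\label{eq:ZY}
Z_N(t)=Y_{N,t}(1)+O(e^{-cN}),
\end{equation}
with a constant $c$ which is unaffected by further reductions of $t_0$.

\medskip\noindent{\bf Second step: absence of zeros.}
One has $h\partial_tY_{N,t}(1)=Y_{N,t}(\partial_tG_{N,t})$. By Proposition \ref{prop:KS}, the function
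\[
t\mapsto\log\left(|Y_{N,t}(1)|+e^{-c_1N}\right)
\]
is thus $CN$-Lipschitz. Since $Z_N(0)\geq1$, it follows that $|Y_{N,t}(1)|\geq\frac14e^{-CN|t|}$ for $|t|\leq t_0$, if $t_0$ is small. We choose $t_0$ so that this lower bound is exponentially larger than $e^{-c_1N/2}$ and than the error in \eqref{eq:ZY}.

Then $Z_N$ does not vanish, and $\Lambda_N(t)=N^{-1}\log(Z_N(t)/Z_N(0))$ is uniformly bounded. By the second part of Proposition \ref{prop:KS}, $h\partial_t\log Y_{N,t}(1)$ converges, boundedly, at every point. Hence $\Lambda_N$ converges locally uniformly to a holomorphic function $\Lambda$, with
\[
\Lambda(0)=0,\qquad\qquad\Lambda'(t)=(\partial_tG_{\infty,t})(\overline{y_t}),
\]
where $(x_t,y_t)$ solves \eqref{eq:saddle}. In other words, $\Lambda(t)$ is the value, at its critical point $(x_t,\overline{y_t})$, of the holomorphic function
\begin{equation}\label{eq:crit}
(x,z)\mapsto\overline{S_\infty^-(\overline x)}+G_{\infty,t}(z)-\sum_ix_iz_i.
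\end{equation}

\medskip\noindent{\bf Third step: the rate function.}
Since $y_0=0$, one has $\Lambda'(0)=\langle u_0,Ou_0\rangle$. Subtracting a constant from $O$ and rescaling, we may assume that this number is zero. Then $\xi=Ou_0$ is a non-zero element of $\hh_+$. Up to terms of order $3$ in $(t,z)$,
\[
G_{\infty,t}(z)=\tfrac12t^2\|\xi\|^2+t\sum_i\xi_iz_i+\tfrac12\sum_{i,j}s_{ij}(z_i+t\overline\xi_i)(z_j+t\overline\xi_j).
\]
Let $w\neq0$ be the solution of $w=\xi+s\overline w$. For real $t$, \eqref{eq:saddle} gives $x_t=tw+O(t^2)$ and $y_t=t(w-\xi)+O(t^2)$. Therefore
\[
\Lambda''(0)=\|\xi\|^2+2\operatorname{Re}\langle\xi,w-\xi\rangle=\|w\|^2-\|s\overline w\|^2>0.
\]
In particular $I(\Lambda'(t))=t\Lambda'(t)-\Lambda(t)$ defines a real-analytic function near the mean.

The end of the proof is Cram\'er's argument. Let $x=\Lambda'(t)$ with $t>0$ small. By Markov's inequality, $\mathbb P(X_N\geq Nx)\leq e^{-NI(x)+o(N)}$. Let now $t'>t$ be close to $t$. Under the law tilted by $e^{t'X_N}$, the variable $X_N/N$ has mean $\Lambda_N'(t')\to\Lambda'(t')>x$ and variance $O(1/N)$. Hence
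\[
\mathbb P(X_N\geq Nx)\geq e^{-NI(\Lambda'(t'))-o(N)}.
\]
Letting $t'\to t$ ends the proof of Theorem \ref{thr:LDP}.

\section{Bosons on two sites}\label{sec:dimer}

In this section we prove Theorem \ref{thr:sharp}. The energy of the model \eqref{eq:dimer} contains an exponentially small term whose sign is the parity of $N$, and we detect this term by finite differences. The reduction to a Hill operator is classical \cite{UZ}, and non-perturbative effects for this operator have been studied in the physics literature \cite{KSTU}.

\subsection{Reduction to a Hill operator}

For $\nu>0$, let
\[
L_\nu=-\nu^{-1}\partial_x^2+\nu V+2\tau(1-\cos x),\qquad\qquad V=\tau^2\sin^2x+\tau(1-\cos x).
\]
Let $\lambda_+(\nu)$ and $\lambda_-(\nu)$ be its lowest periodic and antiperiodic eigenvalues on $[-\pi,\pi]$. The potential $V$ vanishes only at $0$, where $V\sim\lambda_0^2x^2$ with $\lambda_0=(\tau^2+\tau/2)^{1/2}$. By the harmonic approximation \cite{Sim}, for both boundary conditions, the first two eigenvalues tend to $\lambda_0$ and $3\lambda_0$ as $\nu\to+\infty$.

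\begin{prop}\label{prop:Hill}
The model \eqref{eq:dimer} satisfies (H1), (H2) and (H3). For $N$ large and $\nu=N-1$,
\[
E(N)-Ne_H=\lambda_\pm(\nu)-\tau-\frac14-\frac1{4\nu},
\]
with the sign $+$ if $N$ is even and $-$ if $N$ is odd.
\end{prop}

\begin{proof}
With $u_0=(1,1)/\sqrt2$ one finds $e_H=\frac14-\tau$, $D=2\tau+\frac12$ and $K=\frac12$. Thus (H1) and (H2) hold, and
\[
E_0=\tfrac12\left(\sqrt{D^2-K^2}-D\right)=\lambda_0-\tau-\tfrac14.
\]
We see $\Psi\in\Sym^N\C^2$ as a homogeneous polynomial in the two sites, and we let $f(x)=\Psi(e^{ix/2},e^{-ix/2})$. This map is injective, and $f(x+2\pi)=(-1)^Nf(x)$. It turns $H_N$ into
\[
\frac{N(N-2)}{4\nu}-\nu^{-1}\partial_x^2+2\tau\sin x\,\partial_x-\tau N\cos x.
\]
On $e^{\nu\tau\cos x}f$, the operator $H_N-Ne_H$ then acts as $L_\nu-\tau-\frac14-\frac1{4\nu}$. Its eigenvalues, with multiplicity, are therefore among those of the latter operator, which gives (H3). By Theorem \ref{thr:main}, $E(N)-Ne_H\to E_0$, so that $E(N)$ corresponds to the lowest eigenvalue of $L_\nu$.
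\end{proof}

\begin{lem}\label{lem:band}
For $\nu$ large and all $k\geq0$,
\[
|\partial_\nu^k\lambda_\pm(\nu)|\leq Ck!\left(\frac{10}\nu\right)^k,\qquad\qquad\lambda_-(\nu)-\lambda_+(\nu)\geq2e^{-\nu/20}.
\]
\end{lem}

\begin{proof}
The three terms of $L_\nu$ are non-negative. For complex $\nu'$ with $|\nu'-\nu|\leq\nu/10$, one has therefore
\[
\|L_\nu^{-1/2}(L_{\nu'}-L_\nu)L_\nu^{-1/2}\|\leq\tfrac19.
\]
On the circle $|\lambda-\lambda_0|=\lambda_0$, for $\nu$ large, $\|L_\nu(L_\nu-\lambda)^{-1}\|\leq4$. By a Neumann series, this circle lies in the resolvent set of $L_{\nu'}$. It thus encloses a single eigenvalue, which is holomorphic in $\nu'$. The Cauchy inequalities give the first claim.

Let $\mathcal D(\lambda)$ be the trace of the monodromy matrix of $L_\nu f=\lambda f$. It is an entire function, with $\mathcal D(\lambda_\pm)=\pm2$, and one has $\lambda_+<\lambda_-$ \cite{MW}. For $|\lambda|\leq2$ and $\nu$ large, the equation reads $f''=gf$ with $|g|\leq4\tau\nu^2$. Gronwall's lemma, applied to $(f,f'/(2\sqrt\tau\nu))$, yields $|\mathcal D(\lambda)|\leq2e^{4\pi\sqrt\tau\nu}$. The same bound holds for $\mathcal D'$ on the unit disk, which contains $\lambda_\pm$. Hence
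\[
4\leq2e^{4\pi\sqrt\tau\nu}(\lambda_--\lambda_+),
\]
and $4\pi\sqrt\tau\leq1/20$.
\end{proof}

\subsection{Optimality and Borel summation}

\begin{prop}\label{prop:nointerp}
Let $C_1>0$. If the integer $\nu$ is large enough, there is no holomorphic function $F$ on $\{\operatorname{Re}z>\nu/2\}$, bounded by $C_1$, such that
\[
|E(n+1)-(n+1)e_H-F(n)|\leq C_1e^{-\nu/2}\qquad\text{for all integers }n\in[\nu,2\nu].
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:Hill},
\[
E(n+1)-(n+1)e_H=p(n)+(-1)^nw(n),
\]
where $p(n)=\frac12(\lambda_+(n)+\lambda_-(n))-\tau-\frac14-\frac1{4n}$ and $w=\frac12(\lambda_--\lambda_+)>0$. Suppose that $F$ exists. We apply, at the point $\nu$, the forward difference of order $k=\lfloor\nu/10\rfloor$.

The differences of $p$ and $F$ are bounded by the suprema of their $k$-th derivatives on $[\nu,\nu+k]$, hence by $Ck!(10/\nu)^k$. In the difference of $(-1)^nw(n)$, all terms have the same sign. By Lemma \ref{lem:band} and Stirling's formula,
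\[
e^{-\nu/20}\leq\sum_{j=0}^k\binom kjw(\nu+j)\leq Ck!\left(\frac{10}\nu\right)^k+C_12^ke^{-\nu/2}\leq C\sqrt\nu\,e^{-\nu/10}.
\]
This is false for $\nu$ large.
\end{proof}

The second part of Theorem \ref{thr:sharp} follows at once. Indeed, a Borel sum is the Laplace transform of a function of at most exponential growth on $\R^+$, plus a constant, so it is bounded and holomorphic in $1/h$ on a right half-plane.

For the first part, suppose that \eqref{eq:main} holds with $R=1$. Letting $N\to+\infty$, we get $|E_\ell|\leq C\ell!$. Let $a=\lfloor\nu/2\rfloor$ and $F(z)=\sum_{\ell<a}E_\ell z^{-\ell}$. On $\{\operatorname{Re}z>\nu/2\}$, one has $|F|\leq C\sum_{\ell<a}\ell!a^{-\ell}$, which is bounded independently of $\nu$. For $n\geq\nu$, the remainder in \eqref{eq:main} is at most $Ca!\nu^{-a}=O(e^{-\nu/2})$. This contradicts Proposition \ref{prop:nointerp}, and Theorem \ref{thr:sharp} is proved.

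\begin{thebibliography}{99}
\small

\bibitem{Ber} F.~A. Berezin. \emph{The Method of Second Quantization}. Academic Press, 1966.

\bibitem{BP} L.~Bo{\ss}mann and S.~Petrat. Weak Edgeworth expansion for the mean-field Bose gas. \emph{Lett. Math. Phys.}, 113, 2023.

\bibitem{BPS} L.~Bo{\ss}mann, S.~Petrat, and R.~Seiringer. Asymptotic expansion of low-energy excitations for weakly interacting bosons. \emph{Forum Math. Sigma}, 9:e28, 2021.

\bibitem{BM} M.~Brooks and D.~Mitrouskas. Asymptotic series for low-energy excitations of the Fr\"ohlich polaron at strong coupling. arXiv preprint, 2023.

\bibitem{CK} F.~Coester and H.~K\"ummel. Short-range correlations in nuclear wave functions. \emph{Nuclear Phys.}, 17, 1960.

\bibitem{Del} A.~Deleporte. Toeplitz operators with analytic symbols. \emph{J. Geom. Anal.}, 31, 2021.

\bibitem{DelWKB} A.~Deleporte. WKB eigenmode construction for analytic Toeplitz operators. \emph{Pure Appl. Anal.}, 5, 2023.

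\bibitem{Dys} F.~J. Dyson. General theory of spin-wave interactions. \emph{Phys. Rev.}, 102, 1956.

\bibitem{GV} J.~Ginibre and G.~Velo. The classical field limit of nonrelativistic bosons. I. Borel summability for bounded potentials. \emph{Ann. Physics}, 128, 1980.

\bibitem{GS} P.~Grech and R.~Seiringer. The excitation spectrum for weakly interacting bosons in a trap. \emph{Comm. Math. Phys.}, 322, 2013.

\bibitem{KRS} K.~Kirkpatrick, S.~Rademacher, and B.~Schlein. A large deviation principle in many-body quantum dynamics. \emph{Ann. Henri Poincar\'e}, 22, 2021.

\bibitem{KSTU} C.~Koz\c{c}az, T.~Sulejmanpasic, Y.~Tanizaki, and M.~\"Unsal. Cheshire Cat resurgence, self-resurgence and quasi-exact solvable systems. \emph{Comm. Math. Phys.}, 364, 2018.

\bibitem{LNSS} M.~Lewin, P.~T. Nam, S.~Serfaty, and J.~P. Solovej. Bogoliubov spectrum of interacting Bose gases. \emph{Comm. Pure Appl. Math.}, 68, 2015.

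\bibitem{MW} W.~Magnus and S.~Winkler. \emph{Hill's Equation}. Interscience, 1966.

\bibitem{MS} A.~Martinez and V.~Sordoni. Microlocal WKB expansions. \emph{J. Funct. Anal.}, 168, 1999.

\bibitem{MP} D.~Mitrouskas and P.~Pickl. Exponential decay of the number of excitations in the weakly interacting Bose gas. arXiv preprint, 2023.

\bibitem{NNS} P.~T. Nam, M.~Napi\'orkowski, and J.~P. Solovej. Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations. \emph{J. Funct. Anal.}, 270, 2016.

\bibitem{NR} P.~T. Nam and S.~Rademacher. Exponential bounds of the condensation for dilute Bose gases. arXiv preprint, 2023.

\bibitem{Piz} A.~Pizzo. Bose particles in a box I, II, III. arXiv preprints, 2015.

\bibitem{Rad} S.~Rademacher. Large deviations for the ground state of weakly interacting Bose gases. \emph{Ann. Henri Poincar\'e}, 26, 2025.

\bibitem{RS} S.~Rademacher and R.~Seiringer. Large deviation estimates for weakly interacting bosons. \emph{J. Stat. Phys.}, 188, 2022.

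\bibitem{Rue} D.~Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.

\bibitem{Sei} R.~Seiringer. The excitation spectrum for weakly interacting bosons. \emph{Comm. Math. Phys.}, 306, 2011.

\bibitem{Sim} B.~Simon. Semiclassical analysis of low lying eigenvalues. I. \emph{Ann. Inst. H. Poincar\'e Sect. A}, 38, 1983.

\bibitem{Sj82} J.~Sj\"ostrand. Singularit\'es analytiques microlocales. \emph{Ast\'erisque}, 95, 1982.

\bibitem{Sj93} J.~Sj\"ostrand. Potential wells in high dimensions I. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 58, 1993.

\bibitem{UZ} V.~V. Ulyanov and O.~B. Zaslavskii. New methods in the theory of quantum spin systems. \emph{Phys. Rep.}, 216, 1992.

\end{thebibliography}
\end{document}
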